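\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,longtable}
\usepackage[margin=2.5cm]{geometry}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\TT}{\mathbb T}
\newcommand{\Oh}{\mathcal O}
\newcommand{\sA}{\mathcal A}
\newcommand{\sF}{\mathcal F}
\newcommand{\sP}{\mathcal P}
\newcommand{\sT}{\mathcal T}
\newcommand{\Mb}{\overline M}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\de}{\delta}
\newcommand{\ep}{\varepsilon}
\newcommand{\ka}{\kappa}
\newcommand{\la}{\lambda}
\newcommand{\si}{\sigma}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\Grass}{Grass}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{dfn}[thm]{Definition}
\newenvironment{pf}{\paragraph{Proof}}{\unskip\nobreak\quad QED\par\medskip}
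\numberwithin{equation}{section}

\begin{document}
\title{Fano 3-folds in codimension 4:\\ the families between Tom and Jerry}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Brown, Kerber and Reid showed that each of the 115 numerical types of
codimension~4 Fano 3-fold with a Type~I projection occurs in at least two
families, one Tom and one Jerry. We classify all the quasismooth Fano
3-folds having these projections. Tom and Jerry turn out to be the two ends
of a chain of formats, along which the Euler number rises in steps of~2.
Setting aside one special case, the interior of the chains gives exactly
100 further families, spread over 60 numerical types, all of Picard rank~1.
We also determine the Picard rank of every Tom and Jerry family.
\end{abstract}

\section{Introduction}

We work over $\C$. Our Fano 3-folds $X$ have terminal quotient
singularities, and are embedded as quasismooth subvarieties of weighted
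projective space by the ring $R=\bigoplus H^0(X,-mK_X)$. We call $X$
{\em prime} if its Picard rank $\rho(X)$ is~1.

Alt{\i}nok \cite{A} lists 145 candidate Hilbert series in codimension~4.
For 115 of them, the numerical data predict a projection to a $5\times5$
Pfaffian 3-fold $Y$ containing a weighted plane $D$. Brown, Kerber and Reid
\cite{BKR} force $D$ into $Y$ in two ways. The skew matrix $M$ of $Y$ is a
{\em Tom} if $M|_D$ is supported in one row and column, and a {\em Jerry}
if $M|_D$ is supported in a principal $3\times3$ block. Their main theorem
says that in each case at least one Tom and one Jerry unproject to
quasismooth Fano 3-folds, with different Euler numbers. They find between
two and four families in each case.

This leaves two questions. Are these all the families (compare \cite{Ki},
Section~8), and which are prime? There are partial answers to the second.
Brown, Kasprzyk and Qureshi \cite{BKQ} show that a second Tom family, when
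there is one, has $\rho=2$. Brown and Fatighenti \cite{BF} and Campo
\cite{Ca} compute $\rho$ for some families. Coughlan and Ducat \cite{CD}
decide primality for the families that meet their cluster formats. With
Takagi's key varieties \cite{T}, prime examples are known for almost all of
Alt{\i}nok's candidates.

Theorem~\ref{th!main} answers both questions. The answer to the first is no
in more than half of the cases. For instance, there are exactly eight prime
families $X\subset\PP(1,1,6,8,9,10,11,12)$ with a Type~I projection from
the $\frac1{12}$ point.

\section{An ancestral example}\label{s!anc}

Take $D=\PP(1,1,3)$ with coordinates $x,y,z$, and suppose that
\begin{equation}\label{eq!nf}
M|_D=\begin{pmatrix}
0&0&u_1v_4&u_1v_5\\ &0&u_2v_4&u_2v_5\\ &&u_3v_4&u_3v_5\\ &&&z
\end{pmatrix}
\end{equation}
(we write only the upper triangle), where the $u_iv_j$ are quadratic forms
in $x,y$. The Pfaffians vanish because the $3\times2$ block has rank~1.
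This block parametrises a conic in the Segre variety $\PP^2\times\PP^1$,
of bidegree $(2,0)$, $(1,1)$ or $(0,2)$. In the first case $v$ is constant,
and a change of basis makes $M$ a Tom. In the last $u$ is constant, and we
get a Jerry. The conic of bidegree $(1,1)$ is neither. All three give prime
Fano 3-folds in $\PP(1^5,2,3,4)$; this is No.~5 of the table in
Section~\ref{s!table}.

\section{The main result}

\subsection{Numerical data}

Write $S=\C[x,y,z,x_1,\dots,x_4]$, with weights $1,a,b$ and
$d_1\le\dots\le d_4$. Here $a\le b$ are coprime, and $r=a+b$. The plane
$D=\PP(1,a,b)$ has ideal $I_D=(x_1,\dots,x_4)$, and $\Mb$ means $M$ modulo
$I_D$. The entries of $M$ have degrees $\deg m_{ij}=w_i+w_j$, where
$k=2\sum w_i=r+\sum d_l$. The Pfaffians have degrees $k/2-w_i$.

Section~\ref{s!table} lists these data for the 115 cases, with one centre
$P=\frac1r(1,a,b)$ chosen in each. No.~12, that is,
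$X\subset\PP(1^3,2^5)$, is the only case where $M$ has no entry of degree
$b$, and we treat it separately in \ref{s!12}. In the others we order the
rows so that
\[
w_4+w_5=b \quad\hbox{and}\quad w_1+w_4=\de a,
\]
where $\de$ is the positive integer in the last column of the table.

\subsection{Type I projection}

We say that $X\subset\PP(1,a,b,d_1,\dots,d_4,r)$ has a {\em Type~I
projection} if, in suitable coordinates, $R=S[s]/I$, the point $P=P_s$ lies
on $X$, and $I$ contains four forms
\[
F_l=sx_l-g_l \quad\hbox{with } g_l\in S.
\]
This is the situation of \cite{BKR}. We assume nothing about the number or
shape of the other equations. Let $B=S/I_Y$ be the image of $S$ in $R$,
and set $Y=\mathrm{Proj}\,B$ and $J=I_DB$. The next lemma is standard
(compare \cite{BKR}, Lemma~3.1 and \cite{PR}).

\begin{lem}\label{l!proj}
$Y$ is the anticanonical model of the $(1,a,b)$ blowup $X_1\to X$ at $P$.
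The ring $B$ is Gorenstein, $B/J=\C[x,y,z]$ and $\Hom_B(J,B)=B+Bs$.
Moreover
\[
R=B[s]/(F_1,\dots,F_4)=B\oplus s\C[x,y,z,s].
\]
\end{lem}

\begin{pf}
The $F_l$ show that $x,y,z$ are orbinates at $P$. Let $\nu$ be the order at
$P$ for the weights $1,a,b$, and $c=\min\nu(x_l)/d_l$. Then
$\nu(x_l)=\nu(g_l)\ge\min(c,1)(d_l+r)$, so $c\ge1$ and $\nu(x_l)\ge d_l+r$.
Thus a form $f\in S$ of degree $m$ has $\nu(f)\ge m$, and its term of order
$m$ is $f|_D$. This gives $I_Y\subset I_D$ and the displayed formula. It
also identifies $B$ with the ring spanned by the forms with $\nu\ge\deg$,
which is the anticanonical ring of $X_1$.

The generators of $B$ have no common zero on $X_1$ and define a birational
map. So $X_1$ is a weak Fano 3-fold, and $B$ is Gorenstein with
$\omega_B=B(-1)$. Finally $\Hom(J,B)/B=\Ext^1(B/J,B)$ is generated by one
element of degree $r$, which must be $s$.
\end{pf}

\subsection{Main theorem}

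\begin{dfn}\rm
For an integer $n$, let $\sP_n$ be the vector space of data
$(u,v,N_1,\dots,N_4)$ as follows. The $u_i$ for $i=1,2,3$ and the $v_j$ for
$j=4,5$ are forms in $x,y$ with
\begin{equation}\label{eq!deg}
\deg u_i=w_i-w_1+(\de-n)a,\qquad \deg v_j=w_j-w_4+na;
\end{equation}
a form of negative degree is zero. The $N_l$ are skew matrices over $S$
with entries of degree $w_i+w_j-d_l$. The matrices of {\em format $n$} are
\[
M=z\,e_4\wedge e_5+u\wedge v+\sum x_lN_l,
\]
where $u=\sum u_ie_i$ and $v=\sum v_je_j$. Thus $\Mb$ is \eqref{eq!nf}.
We write $\sF_n$ for the family of quasismooth Fano 3-folds obtained by
unprojecting $D$ from these Pfaffians. It is parametrised by an open subset
of $\sP_n$, so it is empty or irreducible.
\end{dfn}

\begin{thm}\label{th!main}
Fix any of the numerical cases other than No.~$12$. Every quasismooth Fano
$3$-fold $X$ with these data and a Type~I projection belongs to exactly one
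$\sF_n$. The family $\sF_n$ is nonempty for $0\le n\le\de$, and is empty
unless $-1\le n\le\de+1$. Moreover:
\begin{enumerate}
\renewcommand{\labelenumi}{(\Roman{enumi})}
\item The Euler number of $X\in\sF_n$ is $e_0+2n$, where $e_0$ depends only
on the numerical case. Hence the $\sF_n$ lie on different components of the
Hilbert scheme, and the Euler number determines the deformation family.

\item $X$ is prime if and only if $0\le n\le\de$. If $n=-1$ then
$\rho(X)=2$. If $n=\de+1$ then $\rho(X)=1+\#\{i\le3\mid w_i=w_1\}$.

\item The nonempty $\sF_n$ with $n\le0$ are the Tom families of
\cite{BKR}, and those with $n\ge\de$ are its Jerry families. The $\de-1$
families with $0<n<\de$ contain no Tom or Jerry unprojection.
\end{enumerate}
In total these $114$ cases have exactly $328$ prime families, of which
$100$ are neither Tom nor Jerry.
\end{thm}

\subsection{Discussion of the result}\label{s!disc}

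The values of $\de$ are distributed as follows.
\[
\begin{array}{l|ccccccc}
\de&1&2&3&4&5&6&7\\ \hline
\hbox{number of cases}&54&37&13&6&2&1&1
\end{array}
\]
By \cite{BKR}, Section~8, the Tom and Jerry constructions give the same
Euler numbers from every centre of $X$. So the 100 families do not arise as
Tom or Jerry families from another centre.

Call $Y\supset D$ {\em good} if it is a quasismooth 3-fold with terminal
orbifold points, apart from ordinary nodes at nonorbifold points of $D$. A
good $Y$ unprojects to a quasismooth Fano 3-fold. We use two results of
\cite{BKR}, proved there by computer algebra (Theorem~3.2 and Sections~5
and~8).
\begin{description}
\item{(B1)} For each centre, the general $Y$ is good in at least one Tom
and at least one Jerry format.
\item{(B2)} In each Tom or Jerry format, the general $Y$ is either good or
not terminal.
\end{description}
We need (B2) only for $n=-1$ and $n=\de+1$. The remaining calculations are
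by hand.

The theorem does not cover Fano 3-folds with the same Hilbert series that
have no Type~I projection, for example because their ring needs more
generators. Nor does it cover the other 30 candidates of \cite{A}.

\subsection{Flowchart}

Section~\ref{s!nf} shows that $z$ is an entry of $\Mb$, which forces
\eqref{eq!nf}. Section~\ref{s!fail} compares the deformations of $X$ with
those of the surface $x=0$; this bounds $n$ and computes $\rho$.
Section~\ref{s!ns} gives the nonsingularity arguments, and
Section~\ref{s!nodes} counts the nodes and completes the proof. The
arithmetic properties of the table that we use are collected as
(T1)--(T5) in Section~\ref{s!table}.

\section{Extended example}

The example worked out in \cite{BKR}, Section~4 is
$X\subset\PP(1,1,2,3,3,4,4,5)$. Projected from $\frac15(1,1,4)$, it is our
No.~46, with $\de=2$. The four families found there have $8,9,11,12$ nodes.
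The full list is as follows, with their names for the formats.
\[
\begin{array}{r|cc|cc|l}
n&\deg u&\deg v&\hbox{nodes}&\rho&\\ \hline
-1&3,4,5&-1,0&8&2&\hbox{Tom}_4\\
0&2,3,4&0,1&9&1&\hbox{Tom}_2\\
1&1,2,3&1,2&10&1&\hbox{new}\\
2&0,1,2&2,3&11&1&\hbox{Jer}_{24}\\
3&-1,0,1&3,4&12&2&\hbox{Jer}_{14}
\end{array}
\]
To write down the new family, put general binary forms of degrees $1,2,3$
and $1,2$ into \eqref{eq!nf}, and add a general element of $I_D$ to every
entry.

\section{The normal form}\label{s!nf}

In this section and the next, $X$ is quasismooth with a Type~I projection.
We study $Y$ at a point through a transverse slice of its affine cone, such
as $z=1$ at the coordinate point $P_z$. Since $Y\setminus D$ is open in
$X$, it is quasismooth.

\begin{lem}\label{l!loc}
The slices of $Y$ have at worst hypersurface double points. If $b\ge2$,
one of the following holds at $P_z$.
\begin{enumerate}
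\renewcommand{\labelenumi}{(\roman{enumi})}
\item The slice is smooth, with coordinates of $\mu_b$-weights $1,a,-a$.
\item It is a hypersurface in coordinates $\xi,\eta_+,\eta_0,\eta_-$ of
weights $1,a,0,-a$, with quadratic part $\eta_+\eta_--\eta_0^2$.
\end{enumerate}
If $a\ge2$, the same holds at $P_y$ with $a$ and $b$ interchanged.
\end{lem}

\begin{pf}
Over a slice $Y'$, the morphism $X_1\to Y$ becomes the graph
$\widehat Y\subset Y'\times\PP^1$ of $s$. Where $s$ is finite, $\widehat Y$
is a slice of the cone over $X$. Near $\tau=1/s=0$ it is given by
$x_l=\tau g_l$. So $\widehat Y$ is a crepant resolution of $Y'$.

Let $p\in D$. If some $g_l(p)\ne0$, then $x_l$ generates $J$ at $p$, so
$Y'$ is smooth there. At $P_z$ its coordinates are then $x,y,\tau$, which
is~(i).

Otherwise the scheme theoretic fibre over $p$ is $\Gamma=\PP^1$. No crepant
divisor is centred at $p$, so $p$ is a cDV point (\cite{KoM},
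Section~5.3). The conormal bundle $N^*$ of $\Gamma$ has degree~2 and is
generated by $\mathfrak m_p$. Thus $N^*=\Oh(\ell)\oplus\Oh(2-\ell)$ with
$0\le\ell\le2$. The square of the ideal of $\Gamma$ is also globally
generated, so its first higher direct image vanishes. Therefore
$\mathfrak m_p/\mathfrak m_p^2\to H^0(N^*)=\C^4$ is onto, hence bijective.
The quadratic part of the equation spans the kernel of
$\mathrm{Sym}^2H^0(N^*)\to H^0(\mathrm{Sym}^2N^*)$.

Take $p=P_z$ and split $N^*$ equivariantly. Its fibre at $s=\infty$ has
basis $x,y$; let $\Oh(\ell)$ be the summand of weight $a$ there. Since $s$
has weight $a$ modulo $b$, the weights of $\widehat Y$ at $s=0$ are
\[
a,\qquad a-\ell a,\qquad 1-(2-\ell)a.
\]
This is a terminal quotient point of $X$, so $\ell\ne1$. If $\ell=0$, the
terminal lemma gives $a\equiv1$, and we can swap the two summands. So we
may take $\ell=2$, which gives~(ii).
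\end{pf}

\begin{prop}\label{p!nf}
$I_Y$ is generated by the Pfaffians of a $5\times5$ matrix $M$ with the
tabulated weights, of rank $2$ at every point of $Y$. Except in No.~$12$,
row and column operations and a change of coordinates put $M$ in format $n$
for some $n$, with $u$ and $v$ nowhere zero on $\PP(1,a)$. If $M$ is a Tom
then $n\le0$, and if it is a Jerry then $n\ge\de$.
\end{prop}

\begin{pf}
By \cite{BE}, $I_Y$ is minimally generated by the Pfaffians of a skew
matrix $M$ of odd size. The Hilbert series shows that the size is $5+2m$,
and that the row weights are the $w_i$ together with $m$ pairs $c,-c$. By
Lemma~\ref{l!loc}, the punctured cone over $Y$ is a local complete
intersection, so $M$ has corank~3 along it.

{\em Step 1. If $b\ge2$, then $m=0$ and $z$ appears linearly in $m_{45}$.}
On the $z$-axis, a nonzero entry of least degree divides all the others.
So row and column operations reduce $M$ there to $m+1$ powers of $z$ in
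disjoint pairs of rows. Let $\si\ge(m+1)b$ be the sum of their degrees;
each has degree $\le\si-mb$.

The Schur complement in the three remaining rows gives three local
equations of $Y$ at $P_z$, lying in $I_D$. Their degrees $f_1,f_2,f_3$
satisfy
\begin{equation}\label{eq!sum}
f_1+f_2+f_3=\sum d_l+r-2\si.
\end{equation}
Set $z=1$. A linear term of the $i$th equation is a variable $x_l$ with
$d_l\le f_i$ and $d_l\equiv f_i$ modulo $b$. A quadratic term has weight
$\le f_i+\si-mb$.

In case (i) of Lemma~\ref{l!loc}, the three equations are matched in this
way with three of the $x_l$. The fourth has weight $d''\equiv-a$, and
$d''\le2b-a$ by (T1). Then \eqref{eq!sum} gives $2\si\le d''+r\le3b$, so
$\si=b$.

In case (ii) there is one relation between the linear parts. Let $f_3$ be
the largest degree of an equation involved in it. The other two equations
are matched with two of the $x_l$. The remaining two variables have weights
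$d'\equiv0$ and $d''\equiv-a$. By (T1), every $x_l$ of weight divisible by
$b$ has weight $d'$, so the term $\eta_0^2$ gives
$2d'\le f_3+\si-mb$. If $f_3\ge d'$, we get $\si=b$ as before. If not,
\eqref{eq!sum} still gives $\si+mb\le3b-d'$, so $m=0$. Then $f_3$ is a
positive multiple of $b$ less than $d'$, so $d'\ge2b$, and again $\si=b$.

Thus $m=0$, and some entry $m_{ij}$ of degree $b$ contains $z$. In both
cases $\{f_1,f_2,f_3,-a\}\equiv\{d_1,\dots,d_4\}$ modulo $b$. By (T2) we
may take $ij=45$.

{\em Step 2. The cases $b=1$, namely Nos.~$1,3,6,12$.}
Each row of $M$ has at least three nonzero entries. Indeed, the Pfaffians
are distinct irreducible polynomials, and the entries have too small a
degree for a Koszul syzygy. If $-c$ is the lowest of the extra weights, at
least three of the $w_i$ therefore exceed $c$. This leaves only $c=0$, in
Nos.~3 and~12. There, setting the variables of weight~1 to zero leaves a
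$4\times4$ block of $M$ on $\PP^1$, or a $5\times5$ block on $\PP^3$. This
block has rank $\le2$ somewhere, so corank~3 forces $m=0$.

Suppose that all the entries of degree~1 are in $I_D$. In No.~1, $Y$ then
contains the 3-fold $x_1=x_2=x_3=0$. In Nos.~3 and~6, a change of basis
produces a row with at most two nonzero entries. Both are impossible. So in
these three cases $\Mb$ has a nonzero linear entry, which we take as
$\overline m_{45}=z$.

{\em Step 3. The shape of $\Mb$.}
Choose $z$ so that $\overline m_{45}=z$. Add multiples of rows and columns
$4,5$ to the first three to remove $z$ from the $3\times2$ block $A$ of
$\Mb$. For $i,j\le3$, a Pfaffian equation says that $z\overline m_{ij}$ is
a minor of $A$, which does not involve $z$. So both are zero. As $\Mb$ does
not vanish on the line $z=0$, we get $A=(u_iv_j)$ with $u,v$ homogeneous
and nowhere zero. Their degrees are $w_i+t$ and $w_j-t$ for some $t$.

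If $a\ge2$, choose $i,j$ with $u_iv_j\ne0$ at $P_y$. Then $t\equiv w_j$
modulo $a$. Lemma~\ref{l!loc} at $P_y$ gives the second congruence of (T2),
so $w_j\equiv w_4$. In every case $t=w_4-na$ for an integer $n$, which is
\eqref{eq!deg}.

These operations preserve a Tom or Jerry format. For a Tom, $v$ has a
single nonzero component, necessarily constant, so $n\le0$ by (T3). For a
Jerry the same holds for $u$, so $n\ge\de$.
\end{pf}

\section{Failure and the Picard rank}\label{s!fail}

The Picard rank of $X$ measures how many deformations of an anticanonical
section fail to extend to $X$. For smooth Fano 3-folds this idea is in
Beauville \cite{Be}; see also \cite{DFF} and \cite{BF}. We use it in a form
that needs no assumption on the singularities of the section.

A subscript $\circ$ denotes the corresponding object for the surface $x=0$;
thus $R_\circ=R/xR$. Let $\TT$ be the module of skew matrices $M'$ over
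$\C[x,y,z]$ with $\Pf(\Mb+\ep M')=0$, where $\ep^2=0$. Grade it so that
$\Mb$ has degree~0. Define $\TT_\circ$ in the same way over $\C[y,z]$, and
let $C$ be the cokernel of $\TT\to\TT_\circ$.

\begin{prop}\label{p!rho}
$C_j=0$ for $j>0$, and $\dim C_0=\rho(X)-1$.
\end{prop}

\begin{pf}
{\em Step 1. The statement holds for the cokernel of}
\begin{equation}\label{eq!res}
\Hom(I,R)\to\Hom(I_\circ,R_\circ).
\end{equation}
View $X$ as an orbifold, with normal bundle $N_X$. The Euler sequence gives
$H^1(T_\PP|_X(j))=0$ for all $j$, and $H^2(T_\PP|_X(-1))=H^3(K_X)$. Since
$T_X=\Omega^2_X(1)$,
\[
H^1(N_X(j))=\ker\bigl(H^2(\Omega^2_X(j+1))\to H^2(T_\PP|_X(j))\bigr).
\]
For $j\ge0$ this is zero by Kodaira--Akizuki--Nakano vanishing for
orbifolds. For $j=-1$ it is the kernel of the Lefschetz map
$H^{2,2}\to H^{3,3}$, of dimension $\rho-1$. As $R$ and $R_\circ$ have
depth $\ge2$, the cokernel of \eqref{eq!res} in degree $j$ is the kernel of
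$x\colon H^1(N_X(j-1))\to H^1(N_X(j))$. This proves Step~1.

{\em Step 2. The map \eqref{eq!res} has the same cokernel as}
\begin{equation}\label{eq!resY}
\Hom(I_Y,J)\to\Hom(I_{Y\circ},J_\circ).
\end{equation}
Filter $R$ by $R^{-1}=J$ and $R^i=B+Bs+\dots+Bs^i$. By Lemma~\ref{l!proj},
multiplication by $s$ maps each quotient $R^i/R^{i-1}$ isomorphically to
the next. Everything below applies equally to $R_\circ$.

Consider the map $\Hom(I,R)\to(R/B)^4$ sending $\phi$ to $(\phi(F_l))$. The
derivation $\sum h_l\,\partial/\partial x_l$ maps to
$(s-\partial g/\partial x)h$. Induction on the filtration shows that the
map is onto. Let $H$ be its kernel. Since $R_\circ/B_\circ=(R/B)/x(R/B)$,
the snake lemma shows that $H\to H_\circ$ has the same cokernel as
\eqref{eq!res}. We claim that there is an exact sequence
\begin{equation}\label{eq!H}
0\to(B+Bs)\,\partial/\partial s\to H\to\Hom(I_Y,J)\to0.
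\end{equation}
This suffices, because its first term surjects onto the one for $R_\circ$.

If $f=\sum a_lx_l\in I_Y$, then $sf-\sum a_lF_l=\sum a_lg_l\in I_Y$. So
$s\phi(I_Y)\subset\phi(I_Y)+B$ for $\phi\in H$, and descending induction on
the filtration gives $\phi(I_Y)\subset J$. If $\phi(I_Y)=0$, the same
identity shows that $x_l\mapsto\phi(F_l)$ lies in $\Hom(J,B)=B+Bs$.

An element of $\Hom(I_Y,J)$ defines a flat deformation $B'\supset J'$ over
$\C[\ep]$ with $D$ fixed. The map $s\colon J\to B$ lifts to
$s'\colon J'\to B'$, because $\Ext^1_B(J,B)=\Ext^2_B(B/J,B)=0$. Now treat
$s$ as an indeterminate. The map $s-s'\colon J'[s]\to B'[s]$ is injective
modulo $\ep$, so its cokernel is a flat deformation of $R$. This gives the
required element of $H$, and proves \eqref{eq!H}.

{\em Step 3. The cokernel of \eqref{eq!resY} is $C$.}
Every first order deformation of a codimension~3 Pfaffian ideal comes from
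deforming the skew matrix (\cite{BE}, \cite{KMR}). That is, the skew
matrices $M'$ over $S$ map onto $\Hom(I_Y,B)$. Let $K$ be the kernel.

The map $K\to K_\circ$ is onto. Indeed, a lift $M'$ of an element of
$K_\circ$ has image $x\psi$ for some $\psi\in\Hom(I_Y,B)$, and we can
subtract from $M'$ a lift of $\psi$ multiplied by $x$. Finally, $M'$ maps
into $\Hom(I_Y,J)$ exactly when $\overline{M'}\in\TT$, and matrices with
entries in $I_D$ always lift. This proves Step~3.
\end{pf}

\begin{cor}\label{c!rho}
If $X\in\sF_n$, the five degrees \eqref{eq!deg} are all $\ge-a$, and
$\rho(X)-1$ of them equal $-a$. In particular $-1\le n\le\de+1$.
\end{cor}

\begin{pf}
On $\PP(1,a)$, let $\sA$ be the pullback by $(u_iv_j)$ of the tangent
bundle of the variety of $3\times2$ matrices of rank~1. Then
\[
0\to\Oh\to\bigoplus\Oh(c)\to\sA\to0,
\]
where $c$ runs through the five degrees.

Taking the $3\times2$ block modulo $z$ maps $\TT$ onto
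$\bigoplus_jH^0(\sA(j))$. The first order version of Step~3 of
Proposition~\ref{p!nf} shows that the kernel is generated by
$e_4\wedge e_5$ and the infinitesimal row and column operations used there.
The same holds for $\TT_\circ$, and these generators lift. For $j\ge0$ the
entries have positive degree, so the image of $\TT_\circ$ in degree $j$ is
all of $H^0(\sA(j)|_{x=0})$. Hence for $j\ge0$,
\[
C_j=\ker\bigl(x\colon H^1(\sA(j-1))\to H^1(\sA(j))\bigr).
\]
Now $H^1(\sA(j))=\bigoplus H^1(\Oh(c+j))$ for $j\ge-1$. The kernel of $x$
on $\bigoplus_iH^1(\Oh(i))$ has basis $x^{-1}y^{-q}$ for $q\ge1$. So
$\dim C_j$ is the number of $c$ for which $c+j$ is a negative multiple
of~$a$. Apply Proposition~\ref{p!rho}.
\end{pf}

\begin{lem}\label{l!ends}
Suppose that $\sF_n\ne\emptyset$. After row and column operations, its
general matrix is a Tom if $n\le0$, and a Jerry if $n\ge\de$.
\end{lem}

\begin{pf}
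A nonzero constant component of $v$ or $u$ can be used to clear the other
components. This deals with $n=0$ and $n=\de$. If $n=-1$ then $v_4=0$, so
$v_5$ is constant.

If $n=\de+1$ then $u_1=0$. If neither $u_2$ nor $u_3$ has degree~0, both
have positive degree, so we are in No.~58 or No.~97 by (T3). There
$m_{14}\in I_D$ has degree $<d_1$, so it is zero. Apart from $m_{45}$, the
entries of rows 1 and~4 have degree $<b=d_4$. Both rows therefore vanish at
a point of the line with coordinates $z,x_4$, and this point is not on $D$.
The three Pfaffians involving both rows vanish to order~2 there. So
$Y\setminus D$ is not quasismooth, a contradiction.
\end{pf}

\section{Nonsingularity}\label{s!ns}

\subsection{Along the surface $x=0$}

\begin{lem}\label{l!jet}
Suppose that format $n'$ has a good member. Assume either that $n>n'$ and
all $\deg u_i\ge1$ in format $n$, or that $n<n'$ and all $\deg v_j\ge1$ in
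format $n$. Then the general $Y$ of format $n$ is good along $x=0$.
\end{lem}

\begin{pf}
In the first case, the degrees allow us to write
$u'\equiv y^{n-n'}u$ modulo $x^2$. Set $v=y^{n-n'}v'$ and keep the $N_l$.
This gives a matrix of format $n$ congruent to the good one modulo $x^2$.
The second case is symmetric.

Being good along $x=0$ is an open condition, and depends only on $M$ modulo
$x^2$. This is clear at quasismooth points. At a singular point on $D$ with
local equation $\xi_1f_1+\xi_2f_2$, where $\xi_1,\xi_2$ generate $I_D$, the
condition for a node is that $f_1|_D$ and $f_2|_D$ have independent
differentials. This too is determined modulo $x^2$.
\end{pf}

\subsection{The affine piece $x=1$}

\begin{prop}\label{p!aff}
If the five degrees \eqref{eq!deg} are $\ge0$, the general $Y$ of format
$n$ is good on $x\ne0$.
\end{prop}

\begin{pf}
Set $x=1$, $U=\langle e_1,e_2,e_3\rangle$ and $V=\langle e_4,e_5\rangle$.
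Let $W_l\subset\bigwedge^2\C^5$ be spanned by the entries of degree
$\ge d_l$. The constant terms of $u$, $v$ and $N_l$ are arbitrary elements
of $U$, $V$ and $W_l$.

A {\em singular pair} $(p,\la)$ is a singular point of the hypersurface
$\la(M(p))=0$ in $\C^6\times\Grass(2,5)$. Writing $\la=\al\wedge\be$ with
covectors $\al,\be$, this means that
\[
\al M(p)=\be M(p)=0\quad\hbox{and}\quad \la\circ dM_p=0.
\]
Every point where $Y$ is not a smooth 3-fold belongs to such a pair. If
$M(p)$ has rank~2, this is the Jacobian criterion. If $M(p)=0$, it holds
because six hyperplane sections of $\Grass(2,5)$ always meet.

By generic smoothness, a singular pair of the general $M$ is also a
singular point of the universal hypersurface over $\sP_n$. Let $h$ be the
largest degree of an entry on which $\la$ is nonzero, and let
$\mu=\#\{l\mid d_l\le h\}$. Differentiating with respect to the constant
terms, and then with respect to $z$, gives
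\begin{equation}\label{eq!sard}
x_1(p)=\dots=x_\mu(p)=0,\qquad
\la(U\wedge v)=\la(u\wedge V)=0,\qquad \la(e_4\wedge e_5)=0.
\end{equation}

If $\mu=4$ then $p\in D$. The pairs with $\al M(p)=\be M(p)=0$ form a
$\PP^2$-bundle over $D$. On its open subset $\mu=4$, the four equations
$\la(N_l(p))=0$ vary freely, so they define a reduced finite set. These
points give ordinary nodes, provided that there are no singular pairs with
$\mu<4$. It remains to exclude those.

\smallskip{\em The count.}
Suppose that $\mu<4$. If $\al,\be$ both vanish on $V$, then $\la(M)$ is a
combination of those of $m_{12},m_{13},m_{23}$ that have degree $<d_4$. By
(T4) these are part of a coordinate system, so $\la\circ dM\ne0$. Hence by
\eqref{eq!sard} we may assume that
\[
\al|_V=0,\qquad \be|_V\ne0,\qquad \al(u)=\be(v)=0.
\]
Then $\al\Mb=0$ and $\be\Mb=\ga v$, where $\ga=\be(u)+cz$ with $c\ne0$. We
use $\ga$ as a coordinate in place of $z$.

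From now on number the rows in increasing order of weight, and use the
notation $\pi$ and $\ka$ of (T5). The triangular group preserves every
$W_l$. It takes $\la$ to a unique $e_i^*\wedge e_j^*$, and then
$h=w_i+w_j$. The Schubert cell of $\la$ has dimension $i+j-3$, and the last
equation of \eqref{eq!sard} cuts it down to dimension $\ka(ij)$. By (T5),
$\ka(ij)\le\mu$. The equations $\al(u)=\be(v)=0$ are two independent
conditions involving only $\la$, $y$ and the parameters. So they can be
solved for general parameters only if $\ka(ij)\ge1$.

Let $l>\mu$ be the first index with $x_l(p)\ne0$. If $p\in D$, set $l=5$
and $W_5=0$. The matrix $N=M(p)-\Mb(p)$ varies freely in $W_l$, and must
satisfy
\begin{equation}\label{eq!lin}
\al N=0,\qquad \be N+\ga v=0.
\end{equation}
Let $\varrho$ be the rank of this linear system in $(N,\ga)$. The
derivatives in $x_1,\dots,x_\mu$ impose $\mu$ further independent
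conditions, on the constant terms of $N_1,\dots,N_\mu$. The number of
unknowns minus the number of conditions is thus
\begin{equation}\label{eq!count}
\bigl(\ka(ij)+2+(5-l)\bigr)-(2+\varrho+\mu)\ \le\ 5-l-\varrho.
\end{equation}
It is enough to prove that $\varrho\ge6-l$.

\smallskip{\em The rank.}
The rank of \eqref{eq!lin} in $N$ alone is the number $q$ of entries of
$W_l$ in rows $i$ and $j$. By (T5), $W_l$ contains every entry with
$\ka\ge l$. Also $1\le\ka(ij)<l$, so $l\ge2$ and $j\ge3$.

\begin{description}
\item{$l=5$.} Here $\varrho=1$, because $v\ne0$.

\item{$l=4$.} $W_4$ contains the entries $35$ and $45$. So $q\ge2$ unless
$j\le4$ and $34\notin W_4$. In that case $\ka(34)=3$, so $5\notin\pi$ and
$v$ is not a multiple of $e_5$. The column of \eqref{eq!lin} for
$N=e_j\wedge e_5$ is nonzero and involves only $e_5$. It is therefore
independent of the column for $\ga$, and $\varrho\ge2$.

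\item{$l=3$.} $W_3$ contains $25,34,35,45$. So $q\ge3$ unless $ij$ is $13$
or $14$ and $15\notin W_3$. In that case $q\ge2$ and $1\in\pi$, so we may
take $\be=e_1^*$. Row~1 of $N$ is zero, so $\ga=0$ is a further condition,
and $\varrho\ge3$.

\item{$l=2$.} $W_2$ also contains $15$ and $24$. So $q\ge4$ if $ij$ is $14$
or $23$. If $ij=13$ then $\pi\not\le13$, so one of $14,23$ has $\ka=2$.
Together with $15,34,35$, it gives $q\ge4$.
\end{description}
Thus \eqref{eq!count} is negative in every case.
\end{pf}

\begin{lem}\label{l!term}
If $n=-1$ or $n=\de+1$ and $\sF_n\ne\emptyset$, then the general $Y$ of
format $n$ is good.
\end{lem}

\begin{pf}
We show that $Y$ has only finitely many singular points on $D$. Then
$X_1\to Y$ is small, so $Y$ is terminal, and Lemma~\ref{l!ends} and (B2)
apply.

On $D\cap\{x\ne0\}$, repeat the above count with $l=5$. Here the equations
$\la(e_4\wedge e_5)=\al(u)=\be(v)=0$ follow directly from the definition of
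a singular pair. One of $u,v$ has all its degrees positive, so we lose at
most one condition. Hence \eqref{eq!count} is at most $0$.

It remains to see that $Y$ is not singular along the line $x=0$ of $D$. If
$a=1$, the format is symmetric in $x$ and $y$, and we have just excluded
the line $y=0$. If $a\ge2$, Lemma~\ref{l!loc} shows that the slice of the
surface $x=0$ has at worst an isolated singularity at $P_z$.
\end{pf}

\section{Number of nodes and proof of Theorem~\ref{th!main}}\label{s!nodes}

\subsection{Number of nodes}

\begin{lem}\label{l!nodes}
A good $Y$ of format $n$ has $n+\mathrm{const}$ nodes, where the constant
depends only on the numerical case.
\end{lem}

\begin{pf}
Let $E\subset\bigoplus\Oh_D(w_i)$ be the image of $\Mb$, treating half
integer twists formally. It is a rank~2 subbundle with $c_1(E)=0$. The
conormal bundle of $Y$ restricted to $D$ is the quotient by $E$, twisted by
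$-k/2$. By \cite{BKR}, Lemma~7.1, the number of nodes is $c_2$ of the
cokernel of its map to $\bigoplus\Oh_D(-d_l)$. By the Whitney formula this
is $c_2(E)+\mathrm{const}$.

Put $t=w_4-na$. The projection $E\to\Oh(w_4)\oplus\Oh(w_5)$ has
determinant $z$. On the line $z=0$ its image is spanned by $v$, so its
cokernel is $\Oh(b-t)$ on that line. With $h=c_1(\Oh_D(1))$ and
$h^2=1/ab$, we get
\[
c(E)=\frac{(1+w_4h)(1+w_5h)(1-th)}{1+(b-t)h},
\qquad c_2(E)=\frac{w_4w_5-tb}{ab}=n-\frac{w_4^2}{ab},
\]
as required.
\end{pf}

\subsection{Proof of Theorem~\ref{th!main}}

By Proposition~\ref{p!nf} and Corollary~\ref{c!rho}, every $X$ lies in some
$\sF_n$ with $-1\le n\le\de+1$. By (T3), the five degrees are $>-a$ when
$0\le n\le\de$. So (II) follows from Corollary~\ref{c!rho}.

By (B1), there is a good member of format $-1$ or $0$, and one of format
$\de$ or $\de+1$. We deduce that the general $Y$ is good for every $n$ with
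$0\le n\le\de$.
\begin{itemize}
\item If $0<n<\de$, all five degrees are positive by (T3).
\item If format $-1$ has a good member, then in format~0 the degrees of $v$
are $0,a$, and those of $u$ are $w_i+w_4\ge1$.
\item If format $\de+1$ has a good member, then in format $\de$ the degrees
of $u$ are $\ge0$ by Corollary~\ref{c!rho}, and those of $v$ are
$w_1+w_j\ge1$.
\end{itemize}
In each case Lemma~\ref{l!jet} and Proposition~\ref{p!aff} apply.

Together with Lemma~\ref{l!term}, this shows that every nonempty $\sF_n$
has good general $Y$. If $Y$ has $N$ nodes and $Y_{\rm gen}$ is the general
Pfaffian with the same weights, then $e(X)=e(Y_{\rm gen})+2N-2$; see
\cite{BF}. The Euler number is constant in a quasismooth family. So
Lemma~\ref{l!nodes} gives (I), and shows that the $\sF_n$ are disjoint.

Now (III) follows from Lemma~\ref{l!ends} and the last sentence of
Proposition~\ref{p!nf}. The totals are $\sum(\de+1)=328$ and
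$\sum(\de-1)=100$. \quad QED

\subsection{The case $X\subset\PP(1^3,2^5)$}\label{s!12}

For completeness we treat No.~12. Here Takagi reports prime examples of two
topological types (\cite{T}, Section~1.2, class 12960).

By Proposition~\ref{p!nf}, $\Mb$ is a morphism $\PP^2\to\Grass(2,5)$. It is
given by five sections generating a rank~2 bundle $G=E(1)$ with $c_1=2$.
Such bundles are well known \cite{SU}. A general section vanishes on a set
of $c_2\le4$ points cut out by conics. For $c_2=0,\dots,4$, resolving its
ideal shows that $G$ is respectively
\[
\Oh\oplus\Oh(2),\quad \Oh(1)^2,\quad (\Oh^2\oplus\Oh(1))/\Oh(-1),\quad
\Oh^4/\Oh(-1)^2,\quad \Oh^3/\Oh(-2).
\]
Each type gives an irreducible format. The first is Tom and the last is
Jerry. Every $W_l$ is the whole of $\bigwedge^2\C^5$, so the argument for
$\mu=4$ in Proposition~\ref{p!aff} works on the whole punctured cone. Hence
all five formats are good, with $c_2+\mathrm{const}$ nodes.

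The module $\TT$ is the module of sections of an extension $\sT$ of
$G\otimes Q$ by $\Oh$, where $Q=\Oh^5/G^*$. Proposition~\ref{p!rho} gives
$H^1(\sT)=0$ by descending induction on the twist, and then
$\rho-1=h^1(G\otimes Q(-1))$. For $c_2\le3$, both $H^1$ and $H^2$ of
$G(-1)$ vanish, so this number is
$h^2(\End G(-1))=h^0(\End G(-2))$. That is $1$ for $c_2=0$, and $0$ for
$c_2=1,2,3$, when $G$ is semistable. For $c_2=4$ we have
$Q=\Oh^2\oplus\Oh(2)$, and the number is~2. So there are exactly five
families, with $\rho=2,1,1,1,3$.

\section{The table}\label{s!table}

The table restates the numerical cases of \cite{BKR}. We recomputed it from
the lists in codimension 2 and~3 (\cite{Fl}, \cite{A}), by finding the
planes $\PP(1,a,b)$ compatible with the weights and basket of each Pfaffian
family. This gives 162 centres on 115 Hilbert series, the same totals as in
\cite{BKR}. The numbering is ours.

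Write $\Delta_{ij}$ for the degrees of the three entries of $M$ outside
rows $i$ and $j$. Lists are counted with multiplicity. The following hold
in every line except No.~12, by direct inspection.

\begin{description}
\item{(T1)} $d_4\le r$, except in No.~93, where $r=5$ and $d=(4,5,5,6)$.

\item{(T2)} Suppose that $b\ge2$, $w_i+w_j=b$ and
$\Delta_{ij}\cup\{-a\}\equiv\{d_1,\dots,d_4\}$ modulo $b$. Then
$\{w_i,w_j\}=\{w_4,w_5\}$.

Suppose that $a\ge2$, $i\le3<j$, $a$ divides $w_i+w_j$ and
$\Delta_{ij}\cup\{-b\}\equiv\{d_1,\dots,d_4\}$ modulo $a$. Then
$w_j\equiv w_4$ modulo $a$.

\item{(T3)} $w_2,w_3>w_1-a$ and $w_5>w_4-a$. Also
$\min(w_2,w_3)\le w_1+a$, except in Nos.~58 and~97.

\item{(T4)} The members of $\Delta_{45}$ less than $d_4$ form a sublist of
$d_1,\dots,d_4$.

\item{(T5)} Renumber the rows in increasing order of weight, putting the
two rows of $z$ first in any tie. Let $\pi=\pi_1\pi_2$ be the new position
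of $z$. For $i<j$, write $\pi\le ij$ if $\pi_1\le i$ and $\pi_2\le j$. Set
\[
\ka(ij)=\begin{cases} i+j-4&\hbox{if }\pi\le ij,\\
i+j-3&\hbox{otherwise.}\end{cases}
\]
Then $w_i+w_j\ge d_l$ whenever $\ka(ij)\ge l$, for $l=1,\dots,4$.
\end{description}

{\footnotesize
\setlength{\tabcolsep}{4pt}
\begin{longtable}{rlllc|rlllc}
No.&$a,b$&$2w_{1\dots3};2w_{4,5}$&$d_{1\dots4}$&$\de$&
No.&$a,b$&$2w_{1\dots3};2w_{4,5}$&$d_{1\dots4}$&$\de$\\ \hline
\endhead
1&1,1&1,1,3; 1,1&1,1,1,2&1& 59&2,5&0,2,8; 4,6&1,3,4,5&1\\
2&1,2&1,1,1; 1,3&1,1,1,1&1& 60&1,6&1,3,5; 5,7&2,3,4,5&3\\
3&1,1&2,2,2; 0,2&1,1,2,2&1& 61&1,4&4,4,6; 2,6&3,4,5,5&3\\
4&1,2&0,2,2; 2,2&1,1,1,2&1& 62&1,5&2,4,6; 4,6&3,4,4,5&3\\
5&1,3&1,1,1; 3,3&1,1,1,2&2& 63&4,5&2,4,6; 6,4&1,3,4,5&1\\
6&1,1&1,3,3; 1,1&1,2,2,2&1& 64&1,6&3,3,5; 5,7&3,4,4,5&4\\
7&1,2&1,1,3; 1,3&1,1,2,2&1& 65&4,9&6,0,2; 10,8&1,3,4,5&2\\
8&1,2&0,2,4; 2,2&1,1,2,3&1& 66&1,7&1,3,7; 5,9&2,4,5,6&3\\
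9&1,3&0,2,2; 2,4&1,1,2,2&1& 67&1,5&2,4,8; 4,6&3,4,5,6&3\\
10&2,3&2,0,2; 2,4&1,1,1,2&1& 68&1,6&2,4,6; 4,8&3,4,5,5&3\\
11&1,4&0,2,2; 4,4&1,1,2,3&2& 69&5,6&6,2,4; 4,8&1,3,4,5&1\\
12&1,1&2,2,2; 2,2&2,2,2,2&--& 70&1,7&2,4,6; 6,8&3,4,5,6&4\\
13&1,2&2,2,2; 2,2&1,2,2,2&2& 71&3,4&4,6,8; 2,6&1,5,6,7&1\\
14&1,2&1,3,3; 1,3&1,2,2,3&1& 72&1,8&2,4,8; 6,10&3,5,6,7&4\\
15&1,3&1,1,3; 3,3&1,2,2,2&2& 73&1,6&3,5,9; 5,7&4,5,6,7&4\\
16&2,3&1,1,3; 3,3&1,1,2,2&1& 74&1,7&3,5,7; 5,9&4,5,6,6&4\\
17&1,2&2,2,4; 0,4&1,2,3,3&1& 75&6,7&7,3,5; 5,9&1,4,5,6&1\\
18&1,3&0,2,4; 2,4&1,2,2,3&1& 76&1,8&3,5,7; 7,9&4,5,6,7&5\\
19&2,3&0,2,4; 4,2&1,1,2,3&1& 77&1,9&3,5,9; 7,11&4,6,7,8&5\\
20&1,4&1,1,3; 3,5&1,2,2,3&2& 78&1,10&4,6,10; 8,12&5,7,8,9&6\\
21&2,5&2,0,2; 6,4&1,1,2,3&2& 79&1,11&5,7,11; 9,13&6,8,9,10&7\\
22&1,3&0,2,6; 2,4&1,2,3,4&1& 80&2,3&3,3,7; 1,5&2,3,4,5&1\\
23&1,4&0,2,4; 2,6&1,2,3,3&1& 81&2,5&1,3,5; 3,7&2,3,3,4&1\\
24&3,4&4,0,2; 2,6&1,1,2,3&1& 82&3,5&5,1,3; 7,3&2,2,3,4&2\\
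25&1,5&0,2,4; 4,6&1,2,3,4&2& 83&2,3&6,4,6; 2,4&3,4,5,5&2\\
26&1,6&0,2,6; 4,8&1,3,4,5&2& 84&2,5&2,4,6; 6,4&3,3,4,5&2\\
27&1,2&1,3,5; 1,3&2,2,3,3&1& 85&3,5&2,4,6; 4,6&2,3,4,5&1\\
28&1,3&1,3,3; 1,5&2,2,2,3&1& 86&2,7&4,2,4; 8,6&3,3,4,5&3\\
29&2,3&3,1,3; 1,5&1,2,2,3&1& 87&3,8&5,1,3; 7,9&2,3,4,5&2\\
30&1,2&2,4,4; 2,2&2,3,3,3&2& 88&2,5&5,3,5; 3,7&3,4,4,5&2\\
31&1,3&2,2,4; 2,4&2,2,3,3&2& 89&4,7&7,1,3; 9,5&2,3,4,5&2\\
32&2,3&2,2,4; 2,4&1,2,3,3&1& 90&2,5&2,6,8; 6,4&3,4,5,7&2\\
33&1,3&1,3,5; 3,3&2,2,3,4&2& 91&2,7&2,4,6; 6,8&3,4,5,5&2\\
34&1,4&1,3,3; 3,5&2,2,3,3&2& 92&5,7&4,2,6; 6,8&2,3,4,5&1\\
35&2,3&1,3,5; 3,3&1,2,3,4&1& 93&2,3&3,7,9; 1,5&4,5,5,6&1\\
36&3,4&3,1,3; 3,5&1,2,2,3&1& 94&2,5&3,5,7; 1,9&3,4,5,6&1\\
37&2,3&0,4,6; 4,2&1,2,3,5&1& 95&3,5&5,3,7; 1,9&2,4,5,6&1\\
38&2,5&0,2,4; 4,6&1,2,3,3&1& 96&2,9&0,4,6; 8,10&2,3,5,7&2\\
39&3,5&2,0,4; 4,6&1,2,2,3&1& 97&2,7&0,6,8; 4,10&3,4,5,7&1\\
40&1,5&1,3,3; 5,5&2,2,3,4&3& 98&2,9&2,4,6; 10,8&3,4,5,7&3\\
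41&1,3&2,4,4; 2,4&2,3,3,4&2& 99&5,12&6,0,4; 14,10&2,3,5,7&2\\
42&1,4&2,2,4; 4,4&2,3,3,3&3& 100&3,10&4,2,6; 8,12&3,4,5,7&2\\
43&3,4&2,2,4; 4,4&1,2,3,3&1& 101&3,4&7,5,9; 5,3&4,5,6,7&2\\
44&2,7&0,2,4; 8,6&1,2,3,5&2& 102&3,7&7,3,5; 5,9&4,4,5,6&2\\
45&1,3&3,3,5; 1,5&2,3,4,4&2& 103&4,7&3,5,7; 5,9&3,4,5,6&1\\
46&1,4&1,3,5; 3,5&2,3,3,4&2& 104&3,10&7,3,5; 11,9&4,5,6,7&3\\
47&2,3&3,3,5; 1,5&1,3,4,4&1& 105&4,9&5,3,9; 11,7&4,5,6,7&2\\
48&3,4&1,3,5; 5,3&1,2,3,4&1& 106&2,7&5,7,9; 3,11&5,6,7,8&2\\
49&1,5&2,2,4; 4,6&2,3,3,4&3& 107&2,11&4,6,8; 12,10&5,6,7,9&4\\
50&2,3&2,4,6; 2,4&1,3,4,5&1& 108&3,11&8,4,6; 10,12&5,6,7,8&3\\
51&3,4&0,4,6; 6,2&1,2,3,5&1& 109&2,3&3,5,7; 1,5&3,4,4,5&1\\
52&3,5&0,2,6; 6,4&1,2,3,4&1& 110&3,4&1,5,7; 5,3&2,3,4,5&1\\
53&3,7&4,0,2; 8,6&1,2,3,4&2& 111&3,4&4,8,10; 2,6&5,5,6,7&1\\
54&3,8&2,0,4; 10,6&1,2,3,5&2& 112&3,5&2,8,10; 4,6&4,5,6,7&1\\
55&1,4&1,3,7; 3,5&2,3,4,5&2& 113&4,5&6,4,10; 2,8&3,5,6,7&1\\
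56&1,5&1,3,5; 3,7&2,3,4,4&2& 114&4,5&5,9,11; 3,7&5,6,7,8&1\\
57&4,5&5,1,3; 3,7&1,2,3,4&1& 115&5,6&12,6,10; 8,4&5,7,8,9&2\\
58&1,5&0,4,6; 2,8&2,3,4,5&1& &&&&
\end{longtable}}

\end{document}
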